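# ON TWIST PERTURBATIONS THAT PRESERVE A TRANSITIVE FLOW ON A NON-ORIENTABLE 2-MANIFOLD

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of a theorem of Gutierrez and Pires: on the non-orientable surface of genus four, some smooth flow with a dense orbit keeps its phase portrait along a one-parameter family of twist perturbations localized in a flow box. The flow comes from an irrational rotation, and the equivalences are smooth conjugacies given by an explicit formula.

*Mathematics Subject Classification.* Primary 37E35, 37E05; Secondary 37C20.

## 1. Introduction

M. Peixoto [12] proved that Morse–Smale vector fields are $C^r$-dense on every closed orientable surface. His proof removes non-trivial recurrence by twisting: the orbits that cross a flow box are all pushed to the same side until a new saddle connection appears. The density statement for non-orientable surfaces is known as Peixoto's Conjecture. It follows for $r=1$ from the work of C. Pugh [13], for the Klein bottle from that of N. Markley [10], and in genus three from that of C. Gutierrez [3]. From genus four on, recurrence may be non-orientable [4], and C. Gutierrez and B. Pires [6] found a flow with a dense orbit on which a whole family of twists has no topological effect.

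We prove their theorem by writing down the conjugacy first and defining the perturbation from it. Suppose that a strip of orbits leaves a flow box and comes back flipped. If the strip is slid sideways, it moves to the right at the exit and to the left at the entrance. Both displacements tilt the orbits inside the box to the right. Thus a change of coordinates can be a twist, and no perturbed return map has to be studied. It remains to find a transitive flow all of whose returns are flipped. We exhibit one for which the fourth iterate of the return map is an irrational rotation on a subinterval. The only dynamical fact needed is that such a rotation has dense orbits.

Our return maps belong to a family studied by P. Hubert and O. Paris-Romaskevich [8]. Its three-arc members arise in tiling billiards [2] and are related to the Arnoux–Yoccoz example [1]. The suspension in Section 4 is a standard construction.

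## 2. Statement of the results

Smooth means $C^\infty$. A *flow box* of a vector field $X$ on a surface is the image of a compact rectangle of the $(x,t)$-plane under a smooth embedding that takes $\partial_t$ to $X$.

**Definition 2.1.** A *twist perturbation of $X$ localized in a flow box $R$* is a smooth vector field $X+Y$ such that $Y$ vanishes outside $R$, and $X$ and $Y$ are linearly independent at every interior point of $R$.

**Theorem A.** *On the closed non-orientable surface $M$ of genus four there are a smooth vector field $X$, a flow box $R$ of $X$, and a smooth family of vector fields $\{X_\mu\}_{|\mu|<\varepsilon}$, with $X_0=X$, such that:*

(a) *$X$ has a dense orbit and no closed orbit, and its singularities are two hyperbolic saddles;*

(b) *for $\mu\ne0$, $X_\mu$ is a twist perturbation of $X$ localized in $R$;*

(c) *every $X_\mu$ is smoothly conjugate, hence topologically equivalent, to $X$.*

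This is the theorem stated in the abstract of [6], on the surface specified in [7, Section 1], with smooth conjugacy in place of topological equivalence. The body of [6] was not available to us, so we have fixed the definitions above. No result of that paper is used.

Sections 3–5 contain the whole proof of Theorem A. The flow built there has two saddle connections. Section 6 shows that they play no role in the phenomenon, by proving the following supplement.

**Theorem B.** *In Theorem A, $X$ may be chosen so that all its regular orbits are dense. In particular, it then has no saddle connection.*

## 3. A circle exchange with four flips

Cut the circle $C=\mathbb R/2h\mathbb Z$ at points $x_0<x_1<x_2<x_3<x_4=x_0+2h$. Let $D$ be the set of these four points, and let $D'=D+h$. The associated *flip exchange* $T:C\setminus D\to C\setminus D'$ reverses each arc and then turns the circle halfway round:
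$$T(x)=x_k+x_{k+1}+h-x,\qquad x_k<x<x_{k+1}.\tag{1}$$
The *orbit* of $x$ consists of those iterates $T^n(x)$, $n\in\mathbb Z$, that are defined. We call $T$ *admissible* if $D\cap D'=\emptyset$ and $T$ has a dense orbit and no periodic point.

**Lemma 3.1.** *Let $\alpha\in(0,1)$ be irrational. The flip exchange of $\mathbb R/8\mathbb Z$ with $D=\{-3,0,3,4+\alpha\}$ is admissible.*

*Proof.* The set $D'=\{1,4,-1,\alpha\}$ is disjoint from $D$, and
$$T(x)=\begin{cases}1-x&\text{on }(-3,0),\\ -1-x&\text{on }(0,3),\\ 3+\alpha-x&\text{on }(3,4+\alpha),\\ 5+\alpha-x&\text{on }(4+\alpha,5).\end{cases}$$
The two halves of $J=(-1,1)$ travel through all eight unit arcs of the circle,
$$(-1,0)\to(1,2)\to(-3,-2)\to(3,4),\qquad (0,1)\to(-2,-1)\to(2,3)\to(4,5),$$
and return to $J$ at the next step. Modulo $2$, each of the first three steps is $x\mapsto1-x$, and the fourth is $x\mapsto1+\alpha-x$. Therefore
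$$T^4(x)\in J\quad\text{and}\quad T^4(x)\equiv x+\alpha \pmod 2$$
for all $x\in J$ except $0$ and $1-\alpha$, where $T^4$ is undefined.

No positive multiple of $\alpha$ is congruent to either exception. So the forward orbit of $\alpha$ is dense in $J$, and hence in $C$. A periodic orbit would meet $J$, because $T$ increases $|x|$ by $1$ on $(-3,3)\setminus D$ and sends $(3,5)\setminus D$ into $J$. This is impossible, since $\alpha$ is irrational. ∎

## 4. The vector field

Let $T$ be an admissible flip exchange. Form a closed surface $M$ from the annulus $C\times[0,1]$ by gluing $(x,1)$ to $(T(x),0)$, extending the gluing by (1) to the endpoints of each arc. Across each of the four open seams, continue the coordinates $(x,t)$ by letting $(x,1+t)$ denote the point $(T(x),t)$. This defines a smooth structure and a vector field $\partial_t$ away from the endpoints.

The endpoints are $P_k=(x_k,1)$ and $Q_k=(x_k+h,0)$, with $k$ taken modulo $4$. Since $P_k$ is glued to $Q_{k\pm1}$, they give two vertices in $M$. Thus $M$ consists of two vertices, four edges and an open annulus, and $\chi(M)=-2$. Crossing a seam reverses the orientation of the annulus, so $M$ is non-orientable of genus four.

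Let $\delta\in(0,1/3)$ be small; it will be fixed in Section 5. Around each vertex, four half-discs of radius $\delta$, centred at $P_k,Q_{k+1},P_{k+2},Q_{k+3}$, are glued cyclically into a disc. The formulas
$$\zeta=(t-1)+i(x-x_j)\ \text{ near }P_j,\qquad \zeta=t-i(x-x_j-h)\ \text{ near }Q_j$$
agree on the seams and make this disc a double cover of $\{|\zeta|<\delta\}$, branched at the vertex. Take $w=\sqrt{2\zeta}$ as a chart. In it, $\partial_t$ is the field $\dot w=1/w$, so $|w|^2\partial_t$ is the linear hyperbolic saddle $\dot w=\bar w$.

Choose a smooth function $\rho$ on $M$ that equals $|w|^2$ near the vertices, is positive elsewhere, and equals $1$ outside the two discs. Set
$$X=\rho\,\partial_t .$$
This field is smooth, and its singularities are the two saddles. Every regular orbit crosses $C\times\{1/2\}$, and the return map to this circle is $T$. Hence $X$ satisfies (a).

## 5. The twist perturbations

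**Lemma 5.1.** *Let $T$ be admissible. For every sufficiently small $\delta>0$ there are an open arc $I$, with $\bar I\neq C$, and smooth functions $\varphi,\psi:C\to[0,\infty)$ such that:*

(i) *$\varphi$ vanishes within distance $\delta$ of $D$, and $\psi$ vanishes within distance $\delta$ of $D'$;*

(ii) *$\psi\circ T=\varphi$ on $C\setminus D$;*

(iii) *$\varphi+\psi$ is positive exactly on $I$.*

*Proof.* Choose $c\notin D\cup D'$ with $T(c)\notin D$ and $T^{-1}(c)\notin D'$; this excludes only finitely many points. Since $T$ is admissible, the sets
$$F=D\cup\{T^{-1}(c)\},\qquad F'=D'\cup\{T(c)\},\qquad\{c\}$$
are pairwise disjoint. Let $\delta$ be so small that the closed $\delta$-neighbourhoods of their points are pairwise disjoint. Put
$$U=\{x:\operatorname{dist}(x,F\cup\{c\})>\delta\},\qquad V=\{x:\operatorname{dist}(x,F'\cup\{c\})>\delta\}.$$
Then $T(U)=V$, and $U\cup V$ is the arc $I=C\setminus[c-\delta,c+\delta]$. Take any smooth $\varphi\ge0$ that is positive exactly on $U$. Let $\psi=\varphi\circ T^{-1}$, extended by zero to $D'$. ∎

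*Proof of Theorem A.* Take an admissible $T$, as provided by Lemma 3.1. Fix $\delta$, $I$, $\varphi$, $\psi$ as in Lemma 5.1, and build $X$ as in Section 4. The rectangle $R=\bar I\times[1/3,2/3]$ misses the two discs, so it is a flow box of $X$.

Let $\tau$ be a smooth function that equals $0$ on $[0,1/3]$, equals $1$ on $[2/3,1]$, and has $\tau'>0$ in between. Define
$$H_\mu(x,t)=\Big(x+\mu\big[\tau(t)\varphi(x)-(1-\tau(t))\psi(x)\big],\ t\Big).$$
For small $|\mu|$, the first component has positive $x$-derivative, so $H_\mu$ is a diffeomorphism of the annulus. By (i), it is the identity on the eight half-discs, and so it preserves each boundary arc. By (iii), it is the identity where $x\notin I$, and so it preserves $R$.

Since $T$ has slope $-1$, (ii) gives
$$T\big(x+\mu\varphi(x)\big)=T(x)-\mu\psi(T(x)).$$
This says that $H_\mu$ respects the gluing. In the coordinates across a seam, it is $(x,t)\mapsto(x+\mu\varphi(x),t)$ on both sides. Hence $\{H_\mu\}$ is a smooth family of diffeomorphisms of $M$, with $H_0$ the identity.

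Set $X_\mu=(H_\mu)_*X$, so that (c) holds by definition. On the two discs, $X_\mu=X$. On their complement, $X=\partial_t$ and
$$X_\mu\big(H_\mu(x,t)\big)=\partial_t+\mu\,\tau'(t)\big(\varphi(x)+\psi(x)\big)\,\partial_x .$$
By (iii), the factor $\tau'(t)(\varphi(x)+\psi(x))$ is positive in the interior of $R$ and zero elsewhere. As $H_\mu$ preserves $R$, this proves (b). ∎

## 6. An example without saddle connections

Sections 4 and 5 apply to every admissible flip exchange, so Theorem B only requires different cut points. We choose them so that $T$ is self-induced, a device used for exchanges with flips in [5]. The induction step is a four-arc version of the renormalization of triangle tiling billiards [11].

Let $a\approx0.453$ be the real root of $a^3+2a=1$, and put $b=a^2$, $p=1-a+b$, $h=1+b$. Let $T$ be the flip exchange with $D=\{-p,0,1,1+a\}$. Its consecutive arcs have lengths $p,1,a,b$, and on them $T(x)$ equals, respectively,
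$$a-x,\qquad -b-x,\qquad 1+a-b-x,\qquad 1+2a-x.$$
The set $D'=\{a,1+b,-b,a-b\}$ is disjoint from $D$.

**Lemma 6.1.** *This exchange has no finite orbit.*

*Proof.* Let $S=[1,1+a+b]$, $S'=S+h=[-b,a]$ and $E=S\cup S'$. Note that $D\cup D'\subset E$. Let $\pi:C\to\hat C$ collapse each of $S$ and $S'$ to a point. Apart from the points $\pm(1-a)$, which $T$ sends into $D$, the complement of $E$ consists of
$$A_1=(a-1,-b),\qquad A_2=(a,1-a),\qquad B=(1-a,1)\cup(-p,a-1).$$

The map $T$ reverses each $A_j$ onto $A_j+h\subset B$. Points of $B$ return to $C\setminus E$ along $B\to S\to S'\to B+h$. The collapse joins the two pieces of $B$ into one arc, and likewise those of $B+h$. The first and third steps then become single reflections, while the second reverses two subarcs of lengths $a$ and $b$. So $\pi$ carries the first return map of $C\setminus E$, wherever it is defined, to the flip exchange $\hat T$ of $\hat C$ with consecutive lengths
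$$(1-a-b,\ 1-2a,\ b,\ a)=a\cdot(p,\ b,\ a,\ 1).$$
Its cut points are $\pi(S')$ and the three points of $\pi(T^{-1}(D\cap S))$. The displayed lengths show that $\hat T$ is conjugate to $T$ by an orientation-reversing similarity.

Suppose that $T$ has a finite orbit, and let $O$ be one with the fewest points. It is either periodic or a chain from $D'$ to $D$. It meets $E$, because $T(A_j)\subset B$ and $T(B)\subset S$.

The orbit $O$ is not contained in $E$. Indeed, where defined, $T$ sends $S$ into $S'$ and sends $S'$ out of $E$. As $D\cap D'=\emptyset$, an orbit inside $E$ would consist of the point $1+b$ of $S\cap D'$ followed by the point $0$ of $S'\cap D$. But $T(1+b)=a-2b\ne0$.

Thus $\pi(O\setminus E)$ is a non-empty run of consecutive points in an orbit $\hat O$ of $\hat T$. If $O$ is periodic, this run is all of $\hat O$. If $O$ is a chain, let $y$ be its last point outside $E$. There are two possibilities:

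- $T(y)\in D$. Then $\hat O$ ends at $\pi(y)$.
- $T^2(y)=0$. Then $\hat O$ ends one step after $\pi(y)$, at $\pi(S')$, whereas $O$ ends two steps after $y$.

The same holds at the beginning of the chain, because the half-turn preserves $E$ and conjugates each of $T$ and $\hat T$ to its inverse. In every case $\hat O$ has fewer points than $O$. Since $\hat T$ is conjugate to $T$, this is a contradiction. ∎

*Proof of Theorem B.* We follow M. Keane's argument [9]. Let $J$ be any open arc. By injectivity, only finitely many points of $J$ reach $D\cup\partial J$ before returning to $J$. They cut $J$ into arcs, each of which moves isometrically until it returns into $J$. It must return, since $T$ is injective and preserves length.

The iterates of these arcs before their return form a finite union of arcs $W$, which is $T$-invariant up to a finite set. The boundary of $\overline W$ is therefore a finite set that is a union of orbits. By Lemma 6.1 it is empty, so $C\setminus W$ is finite. Every orbit is infinite, so it meets $W$, and hence $J$.

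All orbits of $T$ are thus dense. In particular $T$ is admissible, and Sections 4 and 5 give a vector field that satisfies Theorem A and has all its regular orbits dense. ∎
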